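\documentclass[11pt, oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage[a4paper, total={6in, 9in}]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\ree}{\mathrm{Re}\,}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Op}{Op}

\begin{document}

\title{The sup-norm of Whittaker functions for $\mathrm{GL}(n)$ and Jacobi matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Jacquet--Whittaker function for $\mathrm{GL}_n(\R)$, $n\geq4$, with Langlands parameters of size $T$ is $O(T^{n(n-1)(n-2)/12+\lfloor n/2\rfloor/2})$. The parameters need not be tempered or well-spaced. When they are, we also improve the pointwise bound of Felber and T\'oth, reducing the excess over the Brumley--Templier exponent from $2n/3-7/6$ to at most $n/4$. We prove that an excess of $(n-2)/8$ cannot be avoided. For $n=3$ and tempered well-spaced parameters, the sup-norm has exact order $T^{3/4}$.
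\end{abstract}

\maketitle

\section{Introduction}

Let $n\geq3$. We are concerned with the size of the spherical Jacquet--Whittaker function $\cW_\mu$ on $\mathrm{GL}_n(\R)$. The Langlands parameters $\mu\in\C^n$ always satisfy
\begin{equation}\label{eq:unitary}
\begin{gathered}
\mu_1+\dots+\mu_n=0,\qquad \im\mu_1\geq\dots\geq\im\mu_n,\\
|\ree\mu_j|\leq\tfrac12-\tfrac1{n^2+1},\qquad \overline\mu\text{ is a permutation of }-\mu.
\end{gathered}
\end{equation}
Suitably ordered, the parameters of every Maass cusp form have these properties \cite[Section 1.1]{BHM20}. Put $T=T_\mu=\max(2,|\mu_1|,\dots,|\mu_n|)$. We call $\mu$ \emph{tempered and well-spaced} if
\begin{equation}\label{eq:spaced}
\mu\in(i\R)^n\qquad\text{and}\qquad|\mu_i-\mu_j|\geq cT\quad(i\neq j)
\end{equation}
for a fixed $c>0$. Implied constants may depend on $n$, and on $c$ when \eqref{eq:spaced} is assumed.

For $g\in\mathrm U_n(\R)\diag(t_1,\dots,t_n)\mathrm O_n(\R)$ with $t_j>0$, let $\Phi_\mu(g)=\prod_jt_j^{(n+1)/2-j+\mu_j}$. With $w_0$ the long Weyl element, one sets
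\[
\cW_\mu(g)=\int_{\mathrm U_n(\R)}\Phi_\mu(w_0ug)\,e^{-2\pi i(u_{1,2}+\dots+u_{n-1,n})}\,du
\]
for $\ree\mu_1>\dots>\ree\mu_n$ and continues analytically in $\mu$ \cite{Ja}. The values of $|\cW_\mu|$ are all taken at positive diagonal matrices $t=\diag(t_1,\dots,t_n)$, where they depend only on the ratios $y_j=t_j/t_{j+1}$. Brumley and Templier \cite{BT} proved under \eqref{eq:spaced} that
\begin{equation}\label{eq:BT}
\|\cW_\mu\|_\infty\gg T^{\sigma_n},\qquad\sigma_n:=\frac{n(n-1)(n-2)}{12}.
\end{equation}
Our first result is the following upper bound.

\begin{theorem}\label{thm:pointwise}
Let $\kappa_3=\frac14$ and $\kappa_n=\frac12\lfloor\frac n2\rfloor$ for $n\geq4$. If $\mu$ satisfies \eqref{eq:unitary} and \eqref{eq:spaced}, then for every $\epsilon>0$ and every positive diagonal $t$,
\begin{equation}\label{eq:main}
\cW_\mu(t)\ll_\epsilon T^{\sigma_n+\kappa_n}\prod_{j=1}^{n-1}\Big(\frac{y_j}T\Big)^{j(n-j)(1/2-\epsilon)}\exp\bigg(-\frac1T\sum_{j=1}^{n-1}y_j\bigg).
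\end{equation}
In particular, $\|\cW_\mu\|_\infty\ll T^{\sigma_n+\kappa_n}$.
\end{theorem}

Up to a factor $T^{O(\epsilon)}$, the main theorem of Felber and T\'oth \cite[Theorem 1.1]{FT} is \eqref{eq:main} with $\frac{2n}3-\frac76$ in place of $\kappa_n$. For $n\geq4$ it improved on the estimate of Blomer, Harcos and Maga \cite[Theorem 1]{BHM20}. For $n=3$, the exponent of the sup-norm was known to be at most $1$ by \cite[Lemma 2]{BHM19}, and we obtain $3/4$.

Some spacing condition is necessary in \eqref{eq:main}: for $\mu_1=\dots=\mu_{n-1}$ the bound would contradict Stade's formula \eqref{eq:Stade} below at small $s$. For the sup-norm, however, both conditions in \eqref{eq:spaced} can be removed.

\begin{theorem}\label{thm:general}
Let $n\geq4$. For every $\mu$ satisfying \eqref{eq:unitary},
\[
\|\cW_\mu\|_\infty\ll T^{\sigma_n+\frac12\lfloor\frac n2\rfloor}.
\]
\end{theorem}

Without \eqref{eq:spaced}, the exponents given by \cite[Theorems 1 and 2]{BHM20} exceed $\sigma_n$ in the worst case by a quantity of order $n^2$. The non-tempered case is raised as a problem in \cite{FT}. Next, we show that a term linear in $n$ must appear in these bounds.

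\begin{theorem}\label{thm:lower}
Let $\mu$ satisfy \eqref{eq:unitary} and \eqref{eq:spaced}, with $T$ sufficiently large.
\begin{enumerate}
\item[(a)] We have $\|\cW_\mu\|_\infty\gg T^{\sigma_n+\frac16\lfloor\frac n2\rfloor}$.
\item[(b)] If $\mu_l=iT\cos\frac{(2l-1)\pi}{2n}\big/\cos\frac\pi{2n}+O(T^{1/2})$ for $1\leq l\leq n$, then
\[
\|\cW_\mu\|_\infty\gg T^{\sigma_n+\frac14\lfloor\frac{n-1}2\rfloor}.
\]
\item[(c)] If $n=3$, then $\|\cW_\mu\|_\infty\asymp T^{3/4}$.
\end{enumerate}
\end{theorem}

For self-dual $\mu$, the lower bound in (c) is due to Brumley and Templier \cite{BT}. Let $\sigma_n+\kappa_n^*$ be the optimal exponent for the sup-norm, that is, the infimum of the exponents that are admissible under \eqref{eq:spaced} for every $c>0$. Then $\kappa_3^*=\frac14$, and
\[
\max\Big(\frac16\Big\lfloor\frac n2\Big\rfloor,\frac14\Big\lfloor\frac{n-1}2\Big\rfloor\Big)\leq\kappa_n^*\leq\frac12\Big\lfloor\frac n2\Big\rfloor\qquad(n\geq4).
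\]
This confirms the expectation expressed in \cite{FT} that $0<\kappa_n^*<\frac{2n}3-\frac76$, and it determines $\kappa^*_n$ up to a factor $2+o(1)$. We have not been able to find the exact value for any $n\geq4$.

As in \cite{BT} and \cite{FT}, the $L^2$-information comes from Stade's formula. We pass to pointwise values by means of the differential equations of the Toda lattice. The principle that large values of $\cW_\mu$ come from singularities of the projection of the Toda isospectral manifold is taken from \cite{BT}. Our main observation is that this projection has corank at most $\lfloor n/2\rfloor$. It rests on an algebraic variant of Hochstadt's theorem \cite{Ho} that a Jacobi matrix is determined by its spectrum and half of its entries. That a rank condition of this type bounds joint eigenfunctions is a theorem of Tacy \cite{Ta}; see also \cite{WX}. Since we need uniformity and lower bounds as well, in Section~\ref{sec:spaced} we work directly with the classical local form of a Lagrangian state (cf.\ \cite{Du}). Theorem~\ref{thm:general} is proved in Section~\ref{sec:general} by integration by parts.

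We use the abbreviations
\[
d=n-1,\qquad m=\lfloor n/2\rfloor,\qquad k=d-m=\lfloor(n-1)/2\rfloor,\qquad N=n(n-1)/2.
\]

\section{Jacobi matrices and the Toda equations}

\subsection{Jacobi matrices}
For $\xi\in\R^d$ and $B\in\R_{\geq0}^d$, let $J=J(\xi,B)$ be the symmetric tridiagonal $n\times n$ matrix with off-diagonal entries $\sqrt{B_1},\dots,\sqrt{B_d}$ and diagonal entries
\[
a_i=\xi_i-\xi_{i-1}\qquad(\xi_0=\xi_n=0).
\]
We identify $\xi$ with the vector $a$ of sum zero. We call $J$ \emph{irreducible} if all $B_j$ are positive, and \emph{persymmetric} if $a_i=a_{n+1-i}$ and $B_j=B_{n-j}$. Let $P_{[i,j]}(z)$ be the characteristic polynomial of the block with rows and columns $i,\dots,j$, equal to $1$ for an empty block. Define polynomials $H_l$ by
\begin{equation}\label{eq:P}
P(z):=\det(z-J)=z^n+\sum_{l=2}^nH_l(\xi,B)z^{n-l}.
\end{equation}

We recall some classical facts \cite{dBG,Mo}. An irreducible Jacobi matrix, of any trace, has simple spectrum. Its ordered eigenvalues and the absolute values of the first components of its unit eigenvectors give a diffeomorphism from the set of such matrices onto the product of the open Weyl chamber and the positive part of the unit sphere. Every simple real spectrum belongs to an irreducible persymmetric matrix.

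\begin{lemma}\label{lem:ideal}
For $1\leq j\leq k$ put $\Pi_j=B_{j+1}\cdots B_{2j}$, and let $\cI_j\subset\R[\xi,B,\eta_1,\dots,\eta_j]$ be the ideal generated by
\[
H_l(\xi+\eta,B)-H_l(\xi,B)\quad(2\leq l\leq n),\qquad\text{where }\eta=(\eta_1,\dots,\eta_j,0,\dots,0).
\]
Then $\Pi_j\eta_j\in\cI_j$, and $\Pi_1\cdots\Pi_k\,\eta_i\in\cI_j$ for all $i\leq j$.
\end{lemma}

\begin{proof}
Let $\delta$ denote the increment under $\xi\mapsto\xi+\eta$. This substitution does not change $a_{j+2},\dots,a_n$. From $P=P_{[1,j+1]}P_{[j+2,n]}-B_{j+1}P_{[1,j]}P_{[j+3,n]}$ we therefore get
\begin{equation}\label{eq:laurent}
\frac{P_{[j+2,2j]}\,\delta P}{P_{[j+2,n]}}=P_{[j+2,2j]}\,\delta P_{[1,j+1]}-B_{j+1}\,\delta P_{[1,j]}\,P_{[j+2,2j]}\,\frac{P_{[j+3,n]}}{P_{[j+2,n]}}.
\end{equation}
Expand at $z=\infty$ and take the coefficient of $z^{-1}$. On the left it lies in $\cI_j$, because the denominator is monic.

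Let $J'$ be the block of $J$ with rows and columns $j+2,\dots,n$. It has size $n-j-1\geq j$, and the last quotient in \eqref{eq:laurent} is $\langle(z-J')^{-1}\mathbf e_1,\mathbf e_1\rangle$. So the coefficient on the right is
\[
-B_{j+1}\big\langle P_{[j+2,2j]}(J')\mathbf e_1,\ \delta P_{[1,j]}(J')\mathbf e_1\big\rangle.
\]
Put $b=\sqrt{B_{j+2}\cdots B_{2j}}$. The three-term recurrence gives $P_{[j+2,2j]}(J')\mathbf e_1=b\,\mathbf e_j$. Since $\delta P_{[1,j]}=-\eta_jz^{j-1}+(\text{lower terms})$ and $J'$ is tridiagonal, the $j$-th coordinate of $\delta P_{[1,j]}(J')\mathbf e_1$ is $-\eta_jb$. Hence the coefficient equals $\Pi_j\eta_j$.

For $i<j$ we have $\cI_i\subset\cI_j+(\eta_{i+1},\dots,\eta_j)$. Descending induction on $i$ now gives $\Pi_i\cdots\Pi_j\,\eta_i\in\cI_j$.
\end{proof}

If $J$ has simple spectrum, let $K(J)\subset\R^d$ be the kernel of the differential of $\xi\mapsto(H_l(\xi,B))_l$. By first order perturbation theory,
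\begin{equation}\label{eq:K}
K(J)=\Big\{\dot a\in\R^n:\ \sum_i\dot a_iv_i^2=0\text{ for every eigenvector $v$ of }J\Big\}.
\end{equation}
Here $\sum_i\dot a_i=0$ is automatic, as one sees by summing over an orthonormal eigenbasis.

\begin{lemma}\label{lem:corank}
Let $J$ have simple spectrum.
\begin{enumerate}
\item[(a)] We have $\dim K(J)\leq m$.
\item[(b)] If $J$ is persymmetric, then it is irreducible, and $K(J)=\{\dot a_i=-\dot a_{n+1-i}\}$ has dimension $m$.
\item[(c)] The matrix $J_0$ with $\xi=B=(1,\dots,1)$ has eigenvalues $2\cos\frac{(2l-1)\pi}{2n}$, $1\leq l\leq n$, and $K(J_0)=\{\dot\xi_j=-\dot\xi_{n-j}\}$ has dimension $k$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $J$ be irreducible, and let $\dot\xi\in K(J)$ be supported on the first $k$ coordinates. At $\eta=s\dot\xi$ the generators of $\cI_k$ are $O(s^2)$, so $\dot\xi=0$ by Lemma~\ref{lem:ideal}. Thus $\dim K(J)\leq d-k=m$. This bound is trivial for matrices of size $1$ or $2$, and \eqref{eq:K} is unchanged when a scalar is added to $J$. If $J$ has irreducible blocks of sizes $n_i$, then \eqref{eq:K} is the direct sum of the corresponding spaces, so its dimension is at most $\sum_i\lfloor n_i/2\rfloor\leq m$.

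(b) If $B_j=B_{n-j}=0$ with $j\leq n/2$, then the first and last $j\times j$ blocks split off and have the same spectrum, which is excluded. Every eigenvector satisfies $v_{n+1-i}^2=v_i^2$. So $K(J)$ contains the stated space, and equality follows from (a).

(c) Here $a=(1,0,\dots,0,-1)$. Let $\vartheta=\frac{(2l-1)\pi}{2n}$ and $v_i=\cos((i-\frac12)\vartheta)$. Since $v_0=v_1$ and $v_{n+1}=-v_n$, this is an eigenvector with eigenvalue $2\cos\vartheta$. The number $2v_i^2-1=\cos((2i-1)\vartheta)$ changes sign under $i\mapsto n+1-i$. So for $\sum_i\dot a_i=0$ the condition in \eqref{eq:K} reads
\[
\sum_{i\leq m}(\dot a_i-\dot a_{n+1-i})\cos((2i-1)\vartheta)=0.
\]
The left side is a polynomial of degree less than $n$ in $\cos\vartheta$. It vanishes at all $n$ values of $\vartheta$ if and only if $\dot a_i=\dot a_{n+1-i}$ for all $i$, that is, $\dot\xi_j=-\dot\xi_{n-j}$ for all $j$.
\end{proof}

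We say that $J(\xi,B)$ has \emph{contact of order $\ell$} if there is a smooth curve with $\xi(0)=\xi$, $\dot\xi(0)\neq0$ and $H_l(\xi(s),B)=H_l(\xi,B)+O(s^\ell)$ for all $l$.

\begin{lemma}\label{lem:three}
Let $n=3$, $p=a_1-a_2$ and $q=a_2-a_3$. Then $J$ has contact of order $3$ if and only if $(p,q)\neq(0,0)$ and
\begin{equation}\label{eq:cusp}
B_1=\frac{q^3(q+2p)}{p^2+pq+q^2},\qquad B_2=\frac{p^3(p+2q)}{p^2+pq+q^2}.
\end{equation}
Every simple real spectrum of sum zero occurs in \eqref{eq:cusp} with $p,q>0$, while $pq=0$ gives a multiple eigenvalue. No $J$ with simple spectrum has contact of order $4$.
\end{lemma}

\begin{proof}
We have $H_2=-\frac12|a|^2-B_1-B_2$ and $H_3=G-U$, where $G=B_2a_1+B_1a_3$ and $U=a_1a_2a_3$. The form of $H_2$ excludes contact of order $3$ at $a=0$. For $a\neq0$, radial projection shows that contact of order $\ell\geq3$ is equivalent to the vanishing of the first $\ell-1$ derivatives of $G-U$ along the circle $|a|=\mathrm{const}$.

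Parametrize the circle by $a'=(a_2-a_3,a_3-a_1,a_1-a_2)$. Then $G''=-3G$ and $U''=-27U$. The first two derivatives vanish if and only if $G'=U'$ and $G=9U$, that is,
\[
pB_1+qB_2=pq(p+q),\qquad(2p+q)B_2-(p+2q)B_1=(p-q)(2p+q)(p+2q).
\]
The unique solution is \eqref{eq:cusp}. For $q=0$ the spectrum is $\frac{2p}3(1,1,-2)$, and for $p=0$ it is $\frac{2q}3(2,-1,-1)$. By continuity and homogeneity, all simple spectra of sum zero occur with $p,q>0$.

Under \eqref{eq:cusp}, the third derivative is $24U'=24pq(p+q)$. If it vanishes and the spectrum is simple, then $p+q=0$. This gives $B_2=-p^2<0$, which is impossible.
\end{proof}

\subsection{The Toda equations}
Write
\[
\cW_\mu(t)=\Psi(y)\prod_{j=1}^dy_j^{j(n-j)/2}.
\]
Given $y\in\R_{>0}^d$, we study $f(x)=\Psi(y_1e^{x_1},\dots,y_de^{x_d})$, mostly on the cube $Q=(-1,1)^d$. Put
\[
h=\frac1T,\qquad\nu=-ih\mu,\qquad\beta_j=(2\pi hy_j)^2,\qquad Y=\max_jy_j,\qquad\cN=\cN(y)=\int_Q|f|^2.
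\]
Substituting $B_j=\beta_je^{2x_j}$ turns the $H_l$ into Poisson commuting functions of $(x,\xi)\in\R^{2d}$, the integrals of the Toda lattice \cite{Mo}. Substituting also $\xi=hD$, where $D=-i\partial_x$, gives differential operators $\widehat H_l$. Each term of the determinant \eqref{eq:P} is a product of commuting factors, since $B_j$ never occurs together with $a_j$ or $a_{j+1}$. So $\widehat H_l$ is unambiguous and formally self-adjoint. By Kostant's theorem \cite{Ko} (see \cite[Section 4]{KL} for $\mathrm{GL}_n$),
\begin{equation}\label{eq:Toda}
\widehat H_lf=\theta_lf\quad(2\leq l\leq n),\qquad\text{where}\quad\prod_{j=1}^n(z-\nu_j)=z^n+\sum_{l=2}^n\theta_lz^{n-l}.
\end{equation}
By \eqref{eq:unitary}, the $\theta_l$ are bounded and \emph{real}, even if $\mu$ is not tempered. The case $l=2$ is the elliptic equation
\begin{equation}\label{eq:Schrodinger}
\Delta f=\Big(8\pi^2\sum_jy_j^2e^{2x_j}+\sum_j\mu_j^2\Big)f,\qquad\Delta=\sum_{i=1}^n(\partial_i-\partial_{i-1})^2\quad(\partial_0=\partial_n=0).
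\end{equation}

\begin{lemma}\label{lem:elliptic}
\begin{enumerate}
\item[(a)] If $Y\ll T$, then $\int_{Q'}|(hD)^\alpha f|^2\ll_{\alpha,Q'}\cN$ for every multi-index $\alpha$ and every compact $Q'\subset Q$.
\item[(b)] There is $c_n>0$ such that $|\Psi(y)|^2\ll e^{-c_nY}\cN(y)$ whenever $Y\geq nT$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (a), the potential in \eqref{eq:Schrodinger} and its derivatives are $O(T^2)$ on $Q$. The claim follows by differentiating the equation and applying Caccioppoli's inequality inductively.

In (b), the potential is at least $Y^2$ on $Q$, so $\Delta|f|^2\geq2Y^2|f|^2$. Use coordinates in which $\Delta$ is the standard Laplacian. The mean of $|f|^2$ over a small sphere of radius $\varrho$ about $0$ is then at least $|f(0)|^2\phi(\varrho)$, where $\phi$ is the radial solution of $\Delta\phi=2Y^2\phi$ with $\phi(0)=1$. Since $\phi(\varrho)\gg e^{Y\varrho}$, integration over a fixed shell gives the claim.
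\end{proof}

\begin{lemma}\label{lem:Stade}
Let $s=1$, or let $\mu\in(i\R)^n$ and $s>0$. Then
\begin{equation}\label{eq:Stade}
\int_{\R_{>0}^d}|\Psi(y)|^2\prod_{j=1}^dy_j^{js}\frac{dy_j}{y_j}\asymp_s\prod_{i<j}(1+|\mu_i-\mu_j|)^{s-1}.
\end{equation}
Consequently,
\begin{align}
\cN(y)&\ll\prod_jy_j^{-j}&&\text{for all $\mu$ satisfying \eqref{eq:unitary}},\label{eq:N1}\\
\cN(y)&\ll_sT^{-N}\prod_j(y_j/T)^{-js}&&\text{under \eqref{eq:spaced}, for all $s>0$}.\label{eq:N2}
\end{align}
\end{lemma}

\begin{proof}
Let $\Gamma_\R(s)=\pi^{-s/2}\Gamma(s/2)$. By Stade's formula (\cite[Theorem 1.1]{St}, \cite[Section 2.3]{BHM20}), for large $s$ the integral equals
\[
\frac{2^{1-n}\Gamma_\R(s)^n}{\Gamma_\R(ns)}\prod_{i<j}\frac{\Gamma_\R(s+\mu_i-\mu_j)\Gamma_\R(s-\mu_i+\mu_j)}{|\Gamma_\R(1+\mu_i-\mu_j)|^2}.
\]
The integrand is non-negative, so by Landau's theorem this holds for all $s>2\max_j|\ree\mu_j|$. Stirling's formula gives \eqref{eq:Stade} with the extra factor $\prod_{i<j}(1+|\im(\mu_i-\mu_j)|)^{-\ree(\mu_i-\mu_j)}$. This factor is $1$, because by \eqref{eq:unitary} the parameters with a given imaginary part are consecutive and their real parts sum to zero. The last two bounds follow by restricting the domain of integration.
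\end{proof}

\section{Proof of the theorems for well-spaced parameters}\label{sec:spaced}

In this section we assume \eqref{eq:spaced}. We write $\Op$ for the semiclassical Weyl quantization, and we use its symbolic calculus and defect measures as in \cite[Chapters 4 and 5]{Zw}.

\subsection{A local integral representation}\label{sec:local}
Uniformity will come from compactness. We therefore consider a sequence of pairs $(\mu,y)$ along which
\begin{equation}\label{eq:sequence}
h\to0,\qquad\nu\to\nu^0,\qquad\beta\to\beta^0\in\R_{\geq0}^d.
\end{equation}
The entries of $\nu^0$ are distinct by \eqref{eq:spaced}. Let
\[
\Lambda=\{(x,\xi):H_l=\theta_l\text{ for }2\leq l\leq n\},
\]
and let $\Lambda^0$ be the same set for $(\nu^0,\beta^0)$. The differentials of the $H_l$ are independent on $\Lambda^0$, even if some $\beta_j^0$ vanish. Indeed, the eigenvalues of each irreducible block are part of a coordinate system for that block, and all eigenvalues are distinct. So $\Lambda^0$ is a smooth Lagrangian manifold, and near each of its points $\Lambda$ depends smoothly on $(\nu,\beta)$.

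Fix $(0,\xi^0)\in\Lambda^0$, and put $K=K(J(\xi^0,\beta^0))$ and $r=\dim K$. Write $x=(x',x'')$ and $\xi=(\xi',\xi'')$ according to $\R^d=K\oplus K^\perp$. The tangent space of $\Lambda^0$ at our point is Lagrangian and meets $\{\dot x=0\}$ in $K$. Hence $\dot x'=0$ on it, and a tangent vector with $\dot x''=0$ and $\dot\xi'=0$ is zero. So $w=(\xi',x'')$ is a local coordinate system on $\Lambda^0$; let $w^0$ be its value at $(0,\xi^0)$. Near this point, $\Lambda$ is given by
\begin{equation}\label{eq:S}
x'=-\partial_{\xi'}S(w),\qquad\xi''=\partial_{x''}S(w),
\end{equation}
where the real function $S$ depends smoothly on $(\nu,\beta)$. We cut $S$ off to have compact support, and denote its limit by $S^0$. Since $\dot x'=0$ on the tangent space,
\begin{equation}\label{eq:Hessian}
\partial_{\xi'}^2S^0(w^0)=0.
\end{equation}

Let $F$ be a constant multiple of $f$ with $\int_Q|F|^2\ll1$. Fix a real $\omega\in C_c^\infty(Q)$ that equals $1$ near $0$, and put $g=\omega F$.

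\begin{prop}\label{prop:WKB}
Let $\chi\in C_c^\infty(\R^{2d})$ be supported in a sufficiently small neighbourhood of $(0,\xi^0)$. Then
\begin{equation}\label{eq:WKB}
\Op(\chi)g(x)=(2\pi h)^{-r/2}\int_{\R^r}e^{i(x'\cdot\xi'+S(\xi',x''))/h}A(\xi',x'')\,d\xi',
\end{equation}
where $A$ is bounded in the Schwartz space along the sequence. Outside any fixed neighbourhood of the $w$-projection of $\operatorname{supp}\chi$, all Schwartz seminorms of $A$ are $O(h^\infty)$.
\end{prop}

\begin{proof}
Let $\mathcal F$ be the unitary semiclassical Fourier transform in $x'$, and let $V=e^{-iS/h}\mathcal F$. Then \eqref{eq:WKB} holds with $A=V\Op(\chi)g$. The unitary operator $V$ transforms $\Op(b(w))$ into multiplication by $b(w)$, so the last assertion follows from the calculus for symbols with disjoint supports. Moreover,
\[
hD_{w_j}V=V\Op(\phi_j),
\]
where $\phi_1,\dots,\phi_d$ are the components of $-x'-\partial_{\xi'}S$ and $\xi''-\partial_{x''}S$.

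The $\phi_j$ vanish on $\Lambda$ near $(0,\xi^0)$. Since the $dH_l$ are independent, we can write $\phi_j=\sum_lb_{jl}(H_l-\theta_l)$ there, with $b_{jl}$ bounded in $C^\infty$. The symbolic calculus gives
\[
\Op(\phi_j)\Op(\chi)g=\sum_l\Op(\chi b_{jl})(\widehat H_l-\theta_l)g+h\Op(\chi_j)g+O(h^\infty),
\]
where $\chi_j$ is bounded in $C^\infty$ and supported in $\operatorname{supp}\chi$, and the error is measured in the Schwartz space. By \eqref{eq:Toda} and Lemma~\ref{lem:elliptic}(a), the function $(\widehat H_l-\theta_l)g$ vanishes near $x=0$ and is bounded in $L^2$. So the sum over $l$ is $O(h^\infty)$, and
\[
D_{w_j}V\Op(\chi)g=V\Op(\chi_j)g+O(h^\infty).
\]
The same argument applies to $\chi_j$. By iteration, all derivatives of $A$ are bounded in $L^2$, and hence in $L^\infty$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:pointwise}}
We first claim that for large $T$,
\begin{equation}\label{eq:local}
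|\Psi(y)|\ll T^{\kappa_n}\cN(y)^{1/2}\qquad(Y\leq nT).
\end{equation}
A sequence of counterexamples would have a subsequence satisfying \eqref{eq:sequence}. So it suffices to prove $F(0)\ll h^{-\kappa_n}$ along such a sequence, where $F=\cN^{-1/2}f$.

The set $\Lambda^0\cap\{x=0\}$ is compact. Choose finitely many $\chi$ as in Proposition~\ref{prop:WKB} whose sum is $1$ near this set. At every other point over $x=0$, one of the operators $\widehat H_l-\theta_l$ is elliptic, and $\widehat H_2-\theta_2$ is elliptic for large $\xi$. Hence
\[
F(0)=\sum_\chi\Op(\chi)g(0)+O(h^\infty).
\]
Each term is $O(h^{-r/2})$ by \eqref{eq:WKB}, and $r\leq m$ by Lemma~\ref{lem:corank}(a). This proves \eqref{eq:local} for $n\geq4$.

Let $n=3$ and $r=1$. Suppose that $\partial_{\xi'}^3S^0$ and $\partial_{\xi'}^4S^0$ both vanish at $w^0$. By \eqref{eq:S} and \eqref{eq:Hessian}, we then have $x=O(s^4)$ on the curve $w=w^0+(s,0)$ in $\Lambda^0$. So $J(\xi^0,\beta^0)$ has contact of order $4$, contrary to Lemma~\ref{lem:three}. Thus, for small $h$, one of $|\partial_{\xi'}^3S|$ and $|\partial_{\xi'}^4S|$ is bounded below on a fixed neighbourhood of $w^0$. If the supports of the $\chi$ are chosen small enough, van der Corput's lemma bounds \eqref{eq:WKB} by $O(h^{-1/2+1/4})$. This completes the proof of \eqref{eq:local}.

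Together with Lemma~\ref{lem:elliptic}(b), we obtain $|\Psi(y)|\ll T^{\kappa_n}e^{-nY/T}\cN(y)^{1/2}$ for all $y$ and all large $T$. Now use \eqref{eq:N2} with $s=2\epsilon$, and note that $\sum_jj(n-j)/2-N/2=\sigma_n$. This gives
\[
\cW_\mu(t)\ll_\epsilon T^{\sigma_n+\kappa_n}e^{-nY/T}\prod_j(y_j/T)^{j(n-j)/2-j\epsilon}.
\]
Since $\prod_j(y_j/T)^{j(n-j-1)\epsilon}\ll_\epsilon e^{Y/T}$ and $\sum_jy_j\leq(n-1)Y$, the bound \eqref{eq:main} follows. For bounded $T$, it is the statement of \cite[Theorem 1]{BHM20}.\qed

\subsection{A criterion for large values}

\begin{prop}\label{prop:lower}
In the setting of Section~\ref{sec:local}, suppose that all $\beta_j^0$ are positive. Let $\ell\geq3$ be an integer, and suppose that there are points $(\xi_h',0)\to w^0$ with
\begin{equation}\label{eq:flat}
\partial_{\xi'}^\alpha S(\xi_h',0)\ll h^{1-|\alpha|/\ell}\qquad(2\leq|\alpha|<\ell).
\end{equation}
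Then $\|\cW_\mu\|_\infty\gg T^{\sigma_n+r(1/2-1/\ell)}$ along a subsequence.
\end{prop}

\begin{proof}
We have $y_j\asymp T$. Take $F=T^{N/2}f$, which is locally bounded in $L^2(\R^d)$ by \eqref{eq:N1}. Since $\|\cW_\mu\|_\infty\gg T^{\sigma_n}\|g\|_\infty$, we must show that $\|g\|_\infty\gg h^{r/\ell-r/2}$.

We first show that the amplitude in \eqref{eq:WKB} is not small. The integral \eqref{eq:Stade} with $s=1$ is $\asymp1$. By Lemma~\ref{lem:elliptic}(b), the region where some variable exceeds $nT$ contributes $o(1)$. By \eqref{eq:Stade} with $s=\frac12$, the part of the remaining region where some variable is less than $\delta T$ contributes $O(\delta^{1/2})$. Fixing a small $\delta$, we see that $F$ has $L^2$-norm $\gg1$ on a fixed compact subset of $\R^d$.

Pass to a subsequence along which $F$ has a defect measure $\tau$ on $\R^{2d}$. By Lemma~\ref{lem:elliptic}(a) no mass escapes to $\xi=\infty$, so $\tau\neq0$. By \eqref{eq:Toda}, $\tau$ is supported on $\Lambda^0$ and invariant under the Hamiltonian vector fields of the $H_l$. These fields commute and form a frame on $\Lambda^0$. Moreover, $\Lambda^0$ is connected, being the set of all irreducible Jacobi matrices with spectrum $\nu^0$. Hence $\tau$ is a smooth and everywhere positive density on $\Lambda^0$.

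Apply Proposition~\ref{prop:WKB} with $\chi=1$ near $(0,\xi^0)$. For smooth $b\geq0$ supported near $w^0$,
\[
\int b\,|A|^2\,dw\longrightarrow\int b(w)|\chi|^2\,d\tau\gg\int b\,dw,
\]
with a constant independent of $b$. Since $\nabla A$ is bounded, it follows that $|A(\xi_h',0)|\gg1$.

Now let $\varrho=h^{1/\ell}$, fix a real $b\in C_c^\infty(\R^r)$ with integral $1$, and put
\[
\varphi(x')=(2\pi h)^{-r/2}\int e^{i(x'\cdot\xi'+S(\xi',0))/h}\,b\Big(\frac{\xi'-\xi_h'}\varrho\Big)d\xi'.
\]
By \eqref{eq:flat}, the function $v\mapsto S(\xi_h'+\varrho v,0)/h$ is the sum of an affine function and a function that is bounded in $C^\infty$ on $\operatorname{supp}b$. Hence $|\varphi(x')|=h^{-r/2}\varrho^r|\Theta(\varrho(x'-x'_h)/h)|$ for some point $x_h'$ and some $\Theta$ bounded in the Schwartz space. In particular, $\|\varphi\|_1\ll h^{r/2}$. By Plancherel's theorem,
\[
\int\Op(\chi)g(x',0)\,\overline{\varphi(x')}\,dx'=\int A(\xi',0)\,b\Big(\frac{\xi'-\xi_h'}\varrho\Big)d\xi'=\varrho^r\big(A(\xi_h',0)+O(\varrho)\big).
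\]
The kernel of $\Op(\chi)$ is $O(h^{-d}(1+|x-\tilde x|/h)^{-d-1})$, so this operator is uniformly bounded on $L^\infty$. We conclude that $\varrho^r\ll h^{r/2}\|g\|_\infty$, as required.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lower}}
It suffices to show that every sequence of admissible $\mu$ with $T\to\infty$ has a subsequence along which the lower bound holds. In each case we choose $\beta$, and hence $y$, and apply Proposition~\ref{prop:lower}.

(a) Let $J(\xi_h,\beta)$ be persymmetric with spectrum $\nu$. Its entries are bounded, so along a subsequence it converges to a persymmetric matrix $J(\xi^0,\beta^0)$ with simple spectrum. By Lemma~\ref{lem:corank}(b), all $\beta^0_j$ are positive, $r=m$, and $K(J(\xi_h,\beta))=K$. The argument for \eqref{eq:Hessian} therefore applies to $\Lambda$ at $(0,\xi_h)$, and gives $\partial_{\xi'}^2S(\xi_h',0)=0$. So \eqref{eq:flat} holds with $\ell=3$, and the gain is $m/6$.

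(b) Take $J(\xi^0,\beta^0)=J_0/(2\cos\frac\pi{2n})$ and $\beta=\beta^0$. By Lemma~\ref{lem:corank}(c), this matrix has spectrum $\nu^0$, we have $\nu=\nu^0+O(h^{1/2})$, and $r=k$. Consider the involution
\begin{equation}\label{eq:iota}
(x_j,\xi_j)\longmapsto(x_{n-j},\xi_{n-j}).
\end{equation}
It replaces $a_i$ by $-a_{n+1-i}$ and $B_j$ by $B_{n-j}$, and hence $J$ by a conjugate of $-J$. Since $-\nu^0$ is a permutation of $\nu^0$, it preserves $\Lambda^0$. It fixes $(0,\xi^0)$, and by Lemma~\ref{lem:corank}(c) it acts by $-1$ on $(x',\xi')$ and by $+1$ on $(x'',\xi'')$.

Thus $w^0=0$, and $\partial_{\xi'}S^0(\xi',0)$ is odd in $\xi'$ by \eqref{eq:S}. Together with \eqref{eq:Hessian}, this shows that $\partial_{\xi'}^\alpha S^0(0)=0$ for $|\alpha|=2,3$. As $S=S^0+O(h^{1/2})$ in $C^\infty$, condition \eqref{eq:flat} holds with $\ell=4$ and $\xi_h'=0$. The gain is $k/4$.

(c) The upper bound is part of Theorem~\ref{thm:pointwise}. For the lower bound, let $J(\xi_h,\beta)$ be a matrix \eqref{eq:cusp} with $p,q>0$ and spectrum $\nu$, and pass to a convergent subsequence. The limit has simple spectrum, so it is again of the form \eqref{eq:cusp} with $p,q>0$. In particular, $\beta_1^0,\beta_2^0>0$ and $r=1$.

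Let $\xi(s)$ be a curve through $\xi_h$ realizing contact of order $3$. The functions $\phi_j$ from the proof of Proposition~\ref{prop:WKB} are $O(s^3)$ at $(0,\xi(s))$, that is,
\[
\partial_{\xi'}S(\xi'(s),0)=O(s^3),\qquad\xi''(s)=\partial_{x''}S(\xi'(s),0)+O(s^3).
\]
The second relation shows that the component $\xi'(s)$ has non-zero derivative at $s=0$. The first then gives $\partial_{\xi'}^2S=\partial_{\xi'}^3S=0$ at $(\xi_h',0)$. So \eqref{eq:flat} holds with $\ell=4$, and the exponent is $\sigma_3+\frac14=\frac34$.\qed

\section{Proof of the theorem for arbitrary parameters}\label{sec:general}

Without \eqref{eq:spaced}, the limit $\Lambda^0$ may be singular. We replace compactness by the explicit dependence on $B$ in Lemma~\ref{lem:ideal}. This loses powers of $T/y_j$, which will be absorbed by the factor $\prod_jy_j^{j(n-j)/2}$. In this section $n\geq4$. For $Y\leq nT$ we put
\[
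Z_j=\prod_{i=j+1}^{2j}\Big(\frac{nT}{y_i}\Big)^2\quad(1\leq j\leq k),\qquad L=Z_1\cdots Z_k.
\]
Thus $Z_j\geq1$ and $Z_j\asymp\Pi_j(\beta)^{-1}$.

\subsection{A local estimate}

\begin{prop}\label{prop:general}
Let $Y\leq nT$, and let $f$ be any solution on $Q$ of the equations $\widehat H_lf=\theta_lf$ with real $\theta_l\ll1$. Then for every $\epsilon>0$,
\[
|f(0)|^2\ll_\epsilon T^mL^{1+\epsilon}\cN.
\]
For $n=4$ one may take $\epsilon=0$.
\end{prop}

\begin{proof}
\emph{Step 1: integration by parts.} Let $1\leq j\leq k$ and $\zeta=(\zeta_1,\dots,\zeta_j,0,\dots,0)\in\R^d$. Call an operator $R=\sum_\alpha c_\alpha(x)(hD)^\alpha$ of bounded order \emph{admissible} if the $c_\alpha$ are supported in a fixed compact subset of $Q$ and satisfy $\partial^\gamma c_\alpha\ll_\gamma(1+h|\zeta|)^{C}$ for some fixed $C$. The coefficients may depend on $h$, $\beta$ and $\zeta$. Put
\[
I(R)=\int e^{i\zeta\cdot x}(Rf)\overline f\,dx.
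\]
Repeated integration by parts with $1+(hD)^2$ and Lemma~\ref{lem:elliptic}(a) give $I(R)\ll\cN$. We claim that for every $C>0$,
\begin{equation}\label{eq:decay}
I(R)\ll_C\cN\,(1+|\zeta_j|/Z_j)^{-C}(1+|\zeta|/L)^{-C}.
\end{equation}

Let $\widehat H_l^\zeta=e^{-i\zeta\cdot x}\widehat H_le^{i\zeta\cdot x}$, which is $\widehat H_l$ with $hD$ replaced by $hD+h\zeta$. Since $\widehat H_l$ is formally self-adjoint and $\theta_l$ is real, we have $I((\widehat H_l^\zeta-\theta_l)R)=0$. Also $I(R(\widehat H_l-\theta_l))=0$. Hence
\begin{equation}\label{eq:commutator}
I\big((\widehat H_l^\zeta-\widehat H_l)R\big)=-I\big([\widehat H_l,R]\big),
\end{equation}
and $h^{-1}[\widehat H_l,R]$ is admissible.

Suppose that $\Pi\eta_i\in\cI_j$ for a monomial $\Pi$ in $B$. Express $\Pi\eta_i$ through the generators of $\cI_j$, and substitute $\xi=hD$, $\eta=h\zeta$ and $B=B(x)=(\beta_1e^{2x_1},\dots,\beta_de^{2x_d})$. This yields an operator identity
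\[
h\zeta_i\,\Pi(B(x))=\sum_l(\widehat H_l^\zeta-\widehat H_l)G_l+hG_0,
\]
where $G_0$ and the $G_l$ are fixed polynomials in $hD$, $B(x)$, $h\zeta$ and $h$. The term $hG_0$ comes from reordering factors. Compose on the right with the admissible operator $\Pi(\beta)\Pi(B(x))^{-1}R$, apply $I$, use \eqref{eq:commutator}, and divide by $h$. We obtain
\[
\zeta_i\,\Pi(\beta)\,I(R)=I(\widetilde R)
\]
with $\widetilde R$ admissible. By Lemma~\ref{lem:ideal}, this applies with $\Pi=\Pi_j$ and $i=j$, and also with $\Pi=\Pi_1\cdots\Pi_k$ and any $i\leq j$. Iteration proves \eqref{eq:decay}.

\emph{Step 2: restriction to slices.} Fix a multi-index $\alpha$ and a real $\omega\in C_c^\infty(Q)$ with $\omega(0)=1$. For $0\leq j\leq k$ define the non-negative function
\[
M_j(x_1,\dots,x_j)=\int|(hD)^\alpha(\omega f)|^2\,dx_{j+1}\cdots dx_d.
\]
For $j\geq1$, its Fourier transform $\widehat M_j(\zeta)$ is $I(\omega(hD+h\zeta)^\alpha(hD)^\alpha\omega)$, and so it satisfies \eqref{eq:decay}. In particular, $\|M_1\|_\infty\ll Z_1\cN$.

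Let $2\leq j\leq k$ and $W=Z_jL^\epsilon$. Fix a Schwartz function $\phi$ on $\R$ whose Fourier transform is $1$ on $[-1,1]$, and let $M_j^*$ be the convolution of $M_j$ with $W\phi(Wx_j)$ in the variable $x_j$. Since $M_j\geq0$ and $\int M_j\,dx_j=M_{j-1}$, we have $\|M_j^*\|_\infty\ll W\|M_{j-1}\|_\infty$. By \eqref{eq:decay}, with $C$ large in terms of $\epsilon$,
\[
\|M_j-M_j^*\|_\infty\ll\int_{|\zeta_j|>W}|\widehat M_j(\zeta)|\,d\zeta\ll\cN L^{j-\epsilon C}\ll\cN.
\]
Hence $\|M_j\|_\infty\ll Z_jL^\epsilon\|M_{j-1}\|_\infty+\cN$. By induction, and after renaming $\epsilon$, we get $\|M_k\|_\infty\ll L^{1+\epsilon}\cN$. If $n=4$, then $k=1$ and no $\epsilon$ is needed.

Finally, Sobolev's inequality at scale $h$ in the $m$ variables $x_{k+1},\dots,x_d$ bounds $|f(0)|^2$ by $O(h^{-m})$ times the sum of the numbers $M_k(0)$ over $|\alpha|\leq m$. This proves the proposition.
\end{proof}

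\subsection{Conclusion of the proof of Theorem~\ref{thm:general}}
If $Y\geq nT$, then Lemma~\ref{lem:elliptic}(b) and \eqref{eq:N1} give $|\cW_\mu(t)|^2\ll e^{-c_nY}\prod_jy_j^{j(n-j-1)}\ll1$.

Let $Y\leq nT$. As in the discussion of \eqref{eq:iota}, the function $f(x_d,\dots,x_1)$ satisfies the Toda equations with $y_i$ replaced by $y_{n-i}$ and $\theta_l$ by $(-1)^l\theta_l$. We apply Proposition~\ref{prop:general} to this function. Put
\[
\lambda_i=\#\{1\leq j\leq k:\ j+1\leq i\leq2j\}.
\]
Using \eqref{eq:N1} and $\sum_i(i-1)(n-i)=2\sigma_n$, we obtain
\[
|\cW_\mu(t)|^2\ll_\epsilon T^{2\sigma_n+m}\prod_{i=1}^{n-1}\Big(\frac{y_{n-i}}T\Big)^{(i-1)(n-i)-2\lambda_i(1+\epsilon)}.
\]
It remains to choose $\epsilon$ so that no exponent in the product is negative. For $n=4$ we take $\epsilon=0$, and the exponents are $0,0,2$. For $n\geq5$ we have $\lambda_1=0$, and $2\lambda_i<(i-1)(n-i)$ for all $i\geq2$. Indeed:
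\begin{itemize}
\item for $2\leq i\leq n-3$ we have $\lambda_i\leq i-1$ and $n-i\geq3$;
\item for $i=n-2$ we have $\lambda_i\leq i/2<i-1$;
\item for $i=n-1$ we have $2\lambda_i\leq2<n-2$.
\end{itemize}
So a small $\epsilon$ depending only on $n$ will do. The product is then $O(1)$, and $\|\cW_\mu\|_\infty\ll T^{\sigma_n+m/2}$.\qed

\end{document}
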